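\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}

\title{Tight Time Bounds for Minimum Fill-in\\ and Trivially Perfect Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A completion problem asks whether adding at most $k$ edges can bring a given graph into a prescribed class.
  Several such problems can be solved in $2^{O(\sqrt{k}\log k)} n^{O(1)}$ time, and it has been unknown whether this exponent can be lowered.
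  Assuming the exponential time hypothesis, we determine the optimal exponent, up to a constant factor, for two of them:
  \begin{itemize}
  \item the minimum fill-in problem cannot be solved in $2^{o(\sqrt{k}\log k)} n^{O(1)}$ time, so the algorithm of Fomin and Villanger is optimal, including its logarithmic factor; and
  \item the trivially perfect completion problem can be solved in $2^{O(\sqrt{k})} + n^{O(1)}$ time, but not in $2^{o(\sqrt{k})} n^{O(1)}$ time.
  \end{itemize}
  The earlier lower bounds under this hypothesis did not reach $2^{\Omega(\sqrt{k})}$ for either problem.
\end{abstract}

\section{Introduction}

In a completion problem, the input is a graph $G$ on $n$ vertices and an integer $k$, and the task is to add at most $k$ edges so that the result belongs to a fixed graph class.
The best known example is the \emph{minimum fill-in} problem, where the class is that of chordal graphs.
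It arises from Gaussian elimination on sparse symmetric matrices~\cite{rtl} and is NP-complete~\cite{yannakakis}.
It was also among the first edge modification problems shown to be fixed-parameter tractable~\cite{cai,kst}.

Parameterized algorithms for these problems usually have two stages.
A kernelization algorithm shrinks the graph to $k^{O(1)}$ vertices, and an exponential-time algorithm solves what is left.
The first stage is well developed.
Minimum fill-in has an $O(k^2)$-vertex kernel~\cite{nss}.
Cao and Ke~\cite{cao-ke} gave small kernels for several other problems, including an $O(k^2)$-vertex kernel for trivially perfect completion; see also~\cite{bathie}.
Polynomial kernels have recently been found for interval completion~\cite{sheng} and claw-free edge deletion~\cite{yuan}.
We take up the question that these kernels lead to: how fast can the reduced instance be solved?

Fomin and Villanger~\cite{fv-fill} showed that minimum fill-in can be solved in $2^{O(\sqrt{k}\log k)} + n^{O(1)}$ time.
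The same dependence on $k$ was then obtained for completion to trivially perfect graphs and threshold graphs~\cite{dfpv}, and to interval graphs~\cite{bfpp}.
There were reasons to suspect that the logarithm is an artifact of the methods.
The first subexponential algorithms for split completion and for feedback arc set in tournaments had it too, and both problems are now solvable in $2^{O(\sqrt{k})} n^{O(1)}$ time~\cite{book,feige}.

The known lower bounds do not match these algorithms.
Under the exponential time hypothesis (ETH), Bliznets et al.~\cite{bckmp} excluded the exponent $O(k^{1/4}/\log^c k)$, for some constant $c$, for minimum fill-in, trivially perfect completion, and several related problems.
They excluded the exponent $o(\sqrt{k})$ under a different assumption, on the hardness of approximating minimum bisection.
For minimum fill-in, Cao and Sandeep~\cite{cao-sandeep} excluded the exponent $O(k^{1/2-\delta})$ for every $\delta > 0$ under ETH.
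The survey of Crespelle et al.~\cite{survey} gives more background.

We close the gap for minimum fill-in and for trivially perfect completion.
As Table~\ref{table:results} shows, the two answers differ: the logarithm is necessary for the first problem, and it can be removed for the second.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{l l l l}
    \toprule
    problem & previous algorithm & previously excluded & our result
    \\ \midrule
    minimum fill-in & $O(\sqrt{k}\log k)$ \cite{fv-fill} & $O(k^{1/2-\delta})$ \cite{cao-sandeep} & $\Theta(\sqrt{k}\log k)$
    \\
    trivially perfect completion & $O(\sqrt{k}\log k)$ \cite{dfpv} & $O(k^{1/4}/\log^c k)$ \cite{bckmp} & $\Theta(\sqrt{k})$
    \\ \bottomrule
  \end{tabular}
  \caption{The exponent $f(k)$ in a running time $2^{f(k)} n^{O(1)}$.  All lower bounds assume ETH.}
  \label{table:results}
\end{table}

Our main result is the lower bound for minimum fill-in (Theorem~\ref{thm:fill-in}).
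We encode the 3-colorability of a graph on $N$ vertices with a budget of $k = O(N^2/\log^2 N)$ edges.
This budget can turn only $t = O(N/\log N)$ independent vertices into a clique, so each of them has to carry $\Omega(\log N)$ bits.
We use $t$ paths, each of length $N^{\Omega(1)}$, and an optimal solution picks one vertex from each.
The difficulty is to make these choices interact at low cost.
The paths run between vertices called hubs, and both are attached to one large clique.
The picked vertex cuts its path in two, and each hub must become adjacent to the neighbors of its own part.
Paths that meet at a hub can share these new edges, and this sharing suffices to express arbitrary binary constraints.
The clique is much larger than $t$, but each of its vertices is already adjacent to most of the graph, and hence it adds little to the budget.

Some ingredients of this reduction are known.
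Packing logarithmically many vertices into one variable comes from Lokshtanov et al.~\cite{lms}; see Cygan et al.~\cite{embedding} for a refined grouping of this kind.
A large clique whose vertices miss designated parts of the graph was used by Cao and Sandeep~\cite{cao-sandeep}.
We also use the standard decomposition of Monge matrices into step functions~\cite{monge}.

For trivially perfect completion, a solution is a rooted forest on the vertices.
Like Drange et al.~\cite{dfpv}, we list candidates for the building blocks of a solution and then apply dynamic programming.
The logarithm in their bound comes from guessing $O(\sqrt{k})$ vertices out of $k^{O(1)}$.
We avoid these guesses by comparing the unknown solution with a known solution for the graph minus one vertex (Theorem~\ref{thm:tp-algorithm}).
A reduction from vertex cover with linearly many vertices gives the matching lower bound (Theorem~\ref{thm:tp-lower}).

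\section{Preliminaries}

Graphs are finite, simple, and undirected unless stated otherwise.
For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U] = U\cup N(U)$.
The set $U$ is \emph{connected} if it is nonempty and $G[U]$ is connected.
We identify a component with its vertex set.
A \emph{nonedge} is a pair of distinct nonadjacent vertices.
A vertex is \emph{universal} if it is in no nonedge, and two vertices are \emph{true twins} if they have the same closed neighborhood.
We write $[D]$ for $\{1,\ldots,D\}$.

A graph is \emph{chordal} if it has no induced cycle on four or more vertices.
It is \emph{trivially perfect} if it has no induced path or cycle on four vertices.
For a class $\mathcal{G}$, a \emph{completion} of $G$ is a graph in $\mathcal{G}$ obtained from $G$ by adding edges, and its \emph{cost} is the number of added edges.
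We write $\opt(G)$ for the minimum cost; the class will be clear from the context.

\begin{center}
  \fbox{\begin{tabular}{l l}
    \multicolumn{2}{l}{$\mathcal{G}$ completion}\\[2pt]
    \emph{Input:} & A graph $G$ and an integer $k$.\\
    \emph{Question:} & Does $G$ have a completion of cost at most $k$?
  \end{tabular}}
\end{center}

ETH asserts that, for some $\varepsilon > 0$, 3-SAT on $N$ variables cannot be solved in $O(2^{\varepsilon N})$ time.
We use two standard consequences.

\begin{proposition}[\cite{ipz,gjs}; see also~\cite{embedding}]\label{prop:eth}
  Assuming ETH, neither of the following problems can be solved in $2^{o(N)}$ time on graphs with $N$ vertices: vertex cover, and 3-coloring of graphs of maximum degree at most four.
\end{proposition}

Our reductions produce \emph{weighted} graphs.
Every vertex $v$ has a positive integer weight $w(v)$, and adding the edge $uv$ costs $w(u)w(v)$.
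Weights are easy to remove.

\begin{proposition}\label{prop:weights}
  Let $G'$ be obtained from a weighted graph $G$ by replacing each vertex $v$ with $w(v)$ true twins of weight one.
  Then $\opt(G') = \opt(G)$, both for chordal graphs and for trivially perfect graphs.
\end{proposition}
\begin{proof}
  Both classes are closed under adding true twins, so a completion of $G$ gives a completion of $G'$ of the same cost.
  Conversely, take a completion of $G'$, and keep one copy of each vertex of $G$, chosen uniformly and independently at random.
  Both classes are hereditary, so the kept vertices induce a completion of $G$.
  An added edge between copies of $u$ and $v$ is kept with probability $1/(w(u)w(v))$.
  Hence the expected cost equals the cost of the completion of $G'$.
\end{proof}

Chordal completions are described by vertex orderings.
Fix an ordering $\sigma$ of $V(G)$.
For a vertex $v$, let $C(v)$ be the component containing $v$ in the subgraph induced by $v$ and the vertices before it.
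All vertices of $N(C(v))$ come after $v$.
Let $G_\sigma$ be obtained from $G$ by making every $v$ adjacent to all of $N(C(v))$.

\begin{proposition}[\cite{rtl}]\label{prop:elimination}
  The graph $G_\sigma$ is chordal, and every set $N(C(v))$ is a clique of it.
  For every chordal completion $H$ of $G$ and every clique $Q$ of $G$, there is an ordering $\sigma$ that ends with the vertices of $Q$ and satisfies $E(G_\sigma)\subseteq E(H)$.
\end{proposition}

We say that $v$ \emph{pays} $w(u)w(v)$ \emph{for} each vertex $u\in N(C(v))\setminus N(v)$.
The cost of $G_\sigma$ is the sum of all payments.
What $v$ pays depends only on the set of vertices before it.
Therefore, dynamic programming over subsets solves minimum fill-in in $2^n n^{O(1)}$ time.

\section{Minimum fill-in}

The reduction goes through an intermediate problem.
A \emph{network} consists of a directed multigraph without loops, an integer $D$, and a multiset of tests.
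The vertices of the multigraph are called \emph{hubs}.
A \emph{position} is a pair $(e,j)$, where $e$ is an arc and $j\in[D]$.
A \emph{test} consists of a hub $a$ and one or two positions, on distinct arcs incident to $a$.

An \emph{assignment} $x$ gives each arc $e$ a value $x_e\in[D]$, which we think of as the place where $e$ is cut.
The position $(e,j)$ \emph{falls to} the tail of $e$ if $j < x_e$, and it falls to the head of $e$ if $j > x_e$.
A test is \emph{hit} if at least one of its positions falls to its hub.
Let $\hit(x)$ be the number of tests that are hit.

\begin{lemma}\label{lem:network}
  Let $\Gamma$ be a graph of maximum degree at most four on $N$ vertices, where $N$ is sufficiently large.
  In polynomial time we can either conclude that $\Gamma$ is not 3-colorable, or construct a network and an integer $\theta$ such that
  \begin{enumerate}[i)]
  \item there are $O(N/\log N)$ arcs, and every hub is incident to $O(N^{2/3})$ of them;
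  \item $9\le D\le N^{1/20}$, and for every arc, at most $5D^5$ tests have a position on it; and
  \item $\min_x \big(\hit(x) - 2D^4\sum_e x_e\big) \ge \theta$, with equality if and only if $\Gamma$ is 3-colorable.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $b = \lfloor (\log_9 N)/20\rfloor$ and $D = 9^b$.
  We may assume $b\ge 3$, so that $80b^2\le D$.

  \medskip\noindent\emph{The multigraph.}
  Partition $V(\Gamma)$ into $h = \lceil N^{1/3}\rceil$ \emph{classes} of almost equal size.
  Split each class into as few \emph{blocks} of at most $b$ vertices as possible.
  Group the edges of $\Gamma$ by the unordered pair of classes of their ends, where the two classes may coincide.
  Split each group into as few \emph{bundles} of at most $b$ edges as possible.
  There are at most $N/b + h$ blocks and at most $2N/b + h^2$ bundles.
  A block and a bundle \emph{meet} if the block contains an end of an edge of the bundle.
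  A block meets at most $4b$ bundles, and a bundle meets at most $2b$ blocks.

  For each block, list all maps from its vertices to three colors.
  For each bundle, list all proper 3-colorings of the graph formed by its edges.
  If a list is empty, then $\Gamma$ is not 3-colorable.
  Otherwise, every list has between $1$ and $D$ entries, and we repeat entries to make its length exactly $D$.
  If a block $Y$ meets a bundle $Z$, let $f_{YZ}(y,z)$ be $0$ when the $y$th entry for $Y$ and the $z$th entry for $Z$ agree on their common vertices, and $1$ otherwise.

  There are two hubs $i^+$ and $i^-$ for each class $i$, and one hub $Z$ for each bundle $Z$.
  For each block of class $i$, add an arc from $i^+$ to $i^-$.
  For each bundle $Z$ and each of the one or two classes $i$ containing ends of its edges, add an arc from $i^+$ to $Z$ and an arc from $i^-$ to $Z$.
  A class has $O(N^{2/3})$ vertices and is incident to $O(N^{2/3})$ edges of $\Gamma$.
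  Together with the numbers of blocks and bundles, this gives (i).

  \medskip\noindent\emph{The objective.}
  We define a function $F(x)$ as a sum of \emph{terms}.
  Each term depends on two arcs and is placed at a hub incident to both.
  Suppose that a block $Y$ of class $i$ meets a bundle $Z$.
  Let $y$ be the value of the arc of $Y$, and let $z^+$ and $z^-$ be the values of the arcs from $i^+$ and $i^-$ to $Z$.
  We include the terms
  \[
    f_{YZ}(y,z^+) - 2yz^+ \quad\text{at } i^+,
    \qquad\text{and}\qquad
    2yz^- \quad\text{at } i^-.
  \]
  For every pair of arcs $e,e'$ entering a bundle $Z$, we include the term
  \[
    5bD\,(x_e - x_{e'})^2 \quad\text{at } Z.
  \]

  Every term belongs to one bundle.
  Fix a bundle $Z$, and let $\delta$ be the largest difference between the values of two arcs entering it.
  If $\delta\ge 1$, then the terms of $Z$ add up to at least $5bD\delta^2 - 2b\cdot 2D\delta > 0$.
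  If $\delta = 0$, then they add up to $\sum_Y f_{YZ}(y,z)\ge 0$, where $z$ is the common value of these arcs.
  Thus $F(x)\ge 0$.
  Equality holds exactly when each bundle selects one proper coloring and this coloring agrees with those selected by the blocks.
  Hence $\min_x F(x) = 0$ if and only if $\Gamma$ is 3-colorable.

  \medskip\noindent\emph{The tests.}
  For $\varphi\colon [D]^2\to\mathbb{Z}$ and $j,j'\in[D-1]$, let
  \[
    \Delta\varphi(j,j') = \varphi(j+1,j'+1) - \varphi(j+1,j') - \varphi(j,j'+1) + \varphi(j,j').
  \]
  If $\Delta\varphi$ vanishes everywhere, then $\varphi$ is a sum of two integer functions of one variable each.

  Consider a term $\varphi(x_e,x_{e'})$ at a hub $a$.
  For $j\in[D-1]$, let $\pi(e,j)$ be the position $(e,j)$ if $a$ is the tail of $e$, and $(e,j+1)$ if $a$ is its head.
  Let $\chi(x_e)$ be the indicator that $\pi(e,j)$ falls to $a$.
  It changes only between $x_e = j$ and $x_e = j+1$, upward if $a$ is the tail and downward if $a$ is the head.
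  Define $\chi'$ likewise for $\pi(e',j')$.
  The indicator that the test with hub $a$ and these two positions is hit equals $\chi + \chi' - \chi\chi'$.
  Applying $\Delta$ to it gives zero except at $(j,j')$.
  There it gives $-1$ if both arcs leave $a$ or both enter $a$, and $+1$ otherwise.

  These signs agree with those of the terms:
  \begin{itemize}
  \item at $i^+$, both arcs leave the hub, and $-4\le\Delta\varphi\le 0$;
  \item at $i^-$, one arc enters and one leaves, and $\Delta\varphi = 2$; and
  \item at $Z$, both arcs enter the hub, and $\Delta\varphi = -10bD$.
  \end{itemize}
  For every term $\varphi$ and all $j,j'\in[D-1]$, add $|\Delta\varphi(j,j')|$ copies of the test just described.
  Then
  \[
    \hit(x) = F(x) + \sum_e u_e(x_e)
  \]
  for some integer functions $u_e$, which we can compute.

  An arc occurs in at most $8b$ terms, and a term creates at most $10bD^3$ tests.
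  So at most $80b^2D^3\le D^4$ tests have a position on any given arc.
  Two values of a term differ by at most $5bD^3$.
  Hence changing one $x_e$ changes each of $\hit(x)$ and $F(x)$ by at most $D^4$, and $|u_e(j+1) - u_e(j)|\le 2D^4$.

  Finally, for each arc $e$ and each $j\in[D-1]$, add $2D^4 - u_e(j+1) + u_e(j)$ copies of the test whose hub is the tail of $e$ and whose only position is $(e,j)$.
  These copies are hit exactly when $x_e > j$.
  The sums telescope, and we obtain
  \[
    \hit(x) = F(x) + 2D^4\sum_e x_e + \theta,
    \qquad\text{where } \theta = \sum_e \big(u_e(1) - 2D^4\big).
  \]
  This gives (iii).
  At most $D^4 + 4D^5\le 5D^5$ tests now have a position on any given arc, which gives (ii).
\end{proof}

Fix a network as in Lemma~\ref{lem:network}.
Let $t$ be its number of arcs and $r$ the largest number of arcs incident to a hub.
Set
\[
  \lambda = 5D^5, \qquad K = 2D^4, \qquad \omega = \max\{3r,\lambda\}.
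\]
We build a weighted graph $G$.
Every hub is a vertex of weight $\omega$.
An arc $e$ from $a$ to $a'$ becomes a path $a\,v_{e,1}\cdots v_{e,D}\,a'$.
The vertices $v_{e,1},\ldots,v_{e,D}$ have weight one and form the \emph{track} of $e$.
We identify $v_{e,j}$ with the position $(e,j)$.
There are no other edges among hubs and tracks.

The remaining vertices form a clique $Q$, and they are listed in Table~\ref{table:clique}.
Each of them is adjacent to every other vertex of $G$, apart from the listed exceptions.
The weights $\gamma$ and $\beta_{e,j}$ are fixed below.
Note that each vertex of $Q$ is nonadjacent to at most one hub.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{p{.36\textwidth} l p{.42\textwidth}}
    \toprule
    vertex & weight & non-neighbors
    \\ \midrule
    a \emph{guard} $g_a$ for each hub $a$ & $\gamma$ & $a$ and all vertices of the tracks at $a$
    \\[2pt]
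    a vertex for each test, with hub $a$ & $1$ & $a$ and all vertices of the tracks at $a$, except the positions of the test
    \\[2pt]
    a \emph{counterweight} $s_{e,j}$ for each arc $e$ and each $j\in[D-1]$ & $\beta_{e,j}$ & $v_{e,1},\ldots,v_{e,j}$
    \\ \bottomrule
  \end{tabular}
  \caption{The vertices of the clique $Q$.}
  \label{table:clique}
\end{table}

Let $L$ be the graph whose vertices are the $t$ arcs, two being adjacent if they share a hub.
Let $\Phi$ be the minimum total number of edges in a chordal completion of $L$.
We need no formula for $\Phi$.
It is enough that $\Phi\le t^2$ and that $\Phi$ can be computed in $2^t t^{O(1)}$ time.

Given an assignment $x$, call $p_e = v_{e,x_e}$ the \emph{pivot} of $e$.
The \emph{canonical ordering} for $x$ consists of four groups:
\begin{enumerate}[1)]
\item the track vertices other than pivots, each track in increasing order of $j$;
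\item the hubs;
\item the pivots, following an ordering $\tau$ of $L$ such that $L_\tau$ has $\Phi$ edges; and
\item the vertices of $Q$.
\end{enumerate}
Let us compute the payments in this ordering; see Figure~\ref{fig:track}.
The vertices of $Q$ pay nothing.

\begin{figure}[ht]
  \centering\small
  \begin{tikzpicture}[xscale=1.3,
    dot/.style={circle,draw,fill=black!40,inner sep=1.5pt},
    hub/.style={rectangle,draw,fill=black!15,inner sep=4pt}]
    \draw (0,0) -- (7,0);
    \node[hub,label=below:{$a$}] (a) at (0,0) {};
    \node[hub,label=below:{$a'$}] (b) at (7,0) {};
    \foreach \i in {1,2,3,5,6} \node[dot] (v\i) at (\i,0) {};
    \node[circle,draw,fill=black,inner sep=2.5pt,label=below:{$p_e$}] (p) at (4,0) {};
    \node[dot,label=above:{$q$}] (q) at (2,1.3) {};
    \node[dot,label=above:{$q'$}] (qq) at (5,1.3) {};
    \draw (v2) -- (q) -- (qq) -- (v5);
    \draw[dashed] (a) -- (q) -- (p) -- (qq);
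  \end{tikzpicture}
  \caption{A track and two tests $q,q'$ with hub $a$.  Some of the added edges are shown dashed.  The pivot pays for both tests, while $a$ pays only for $q$, whose position falls to it.}
  \label{fig:track}
\end{figure}

For a vertex $v_{e,j}$ of the first group, $C(v_{e,j})$ is $\{v_{e,1},\ldots,v_{e,j}\}$ if $j < x_e$, and $\{v_{e,x_e+1},\ldots,v_{e,j}\}$ if $j > x_e$.
This vertex pays for no guard and no counterweight.
It pays for at most $\lambda$ tests, and for at most one other vertex, which is the tail or the pivot of $e$.
Hence the total $I_e(x_e)$ paid by the non-pivot vertices of the track depends only on $e$ and $x_e$, and
\begin{equation}\label{eq:inner}
  0\le I_e(x_e)\le (D-1)(\omega+\lambda)\le 2\omega(D-1).
\end{equation}

For a hub $a$, the set $C(a)$ consists of $a$ and the positions that fall to it.
So $a$ pays $\omega$ for each of its tests that is hit, and $\omega$ for each pivot of an incident arc that is not adjacent to $a$.
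It pays for nothing else.

For a pivot $p_e$, the set $C(p_e)$ contains both ends of $e$.
Thus $p_e$ pays for all its non-neighbors in $Q$: two guards, some tests, and the counterweights $s_{e,j}$ with $j\ge x_e$.
Two pivots are joined by a path through the first two groups exactly when their arcs share a hub.
Hence the edges added between pivots are those of $L_\tau$, and they cost $\Phi$.

We can now fix the remaining weights.
For $j\in[D]$, let
\[
  c_e(j) = I_e(j) + \omega\cdot|\{\text{ends of } e \text{ not adjacent to } v_{e,j}\}| + |\{\text{tests not adjacent to } v_{e,j}\}|.
\]
This number depends neither on $\gamma$ nor on the $\beta_{e,j}$.
When $j$ increases by one, the three summands change by at most $2\omega(D-1)$, $\omega$, and $\lambda$, respectively.
So $|c_e(j+1) - c_e(j)|\le 2\omega D$.
We set
\begin{equation}\label{eq:beta}
  \beta_{e,j} = \omega K + c_e(j+1) - c_e(j) \ \ge\ 2\omega D.
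\end{equation}
The \emph{local cost} of cutting $e$ at $j$ is then
\begin{equation}\label{eq:local}
  \ell_e(j) = c_e(j) + \sum_{j'=j}^{D-1}\beta_{e,j'} = c_e(D) + \omega K(D-j).
\end{equation}
Finally, we set
\begin{equation}\label{eq:gamma}
  \gamma = t + \omega\lambda + \max_{e,j}\ell_e(j).
\end{equation}
By the discussion above, the canonical ordering for $x$ has cost
\begin{equation}\label{eq:cost}
  \cost(x) = \Phi + \omega\cdot\hit(x) + \sum_e\big(2\gamma + \ell_e(x_e)\big).
\end{equation}
The next lemma says that no other ordering does better.

\begin{lemma}\label{lem:canonical}
  $\opt(G) = \min_x \cost(x)$.
\end{lemma}
\begin{proof}
  The canonical orderings show that $\opt(G)\le\min_x\cost(x)$.
  For the converse, by Proposition~\ref{prop:elimination} there is an ordering $\sigma$ that ends with $Q$ such that $G_\sigma$ has cost $\opt(G)$.
  We repeatedly use the following fact: if $v$ is the last vertex of a path in the ordering $\sigma$, then $C(v)$ contains the whole path.

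  Call a hub $a$ \emph{late} if $C(a)$ contains another hub.
  That other hub is adjacent to $g_a$, so a late hub pays $\omega\gamma\ge 3r\gamma$ for its guard.

  Let $e$ be an arc from $a$ to $a'$, neither of which is late.
  The last vertex of the path $a\,v_{e,1}\cdots v_{e,D}\,a'$ is then a track vertex.
  Denote it by $p_e = v_{e,x_e}$.
  As $C(p_e)$ contains $a$ and $a'$, the vertex $p_e$ pays for all its non-neighbors in $Q$, including $g_a$ and $g_{a'}$.
  Call $e$ \emph{good} if no other vertex $v$ of its track has $a$ or $a'$ in $C(v)$.
  All other arcs, including those with a late end, are \emph{bad}.
  Let $m$ be the number of bad arcs.
  Give arbitrary values to the arcs with a late end, so that $x$ is an assignment.
  We bound the cost of four disjoint sets of added edges.

  \medskip\noindent\emph{Edges from guards to hubs and to tracks of bad arcs.}
  Consider a bad arc from $a$ to $a'$ with no late end.
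  Its track has a vertex $v\ne p_e$ with $a$ or $a'$ in $C(v)$.
  This vertex pays $\gamma$ for $g_{a'}$ or $g_a$, so the track pays at least $3\gamma$ for guards.
  Every other bad arc is one of the at most $r$ arcs at a late hub, and that hub pays at least $3r\gamma$.
  The total is at least $3\gamma m$.

  \medskip\noindent\emph{Edges from the track of a good arc to itself, its two hubs, and $Q$.}
  Let $e$ be a good arc from $a$ to $a'$.
  The last vertex of the path $a\,v_{e,1}\cdots v_{e,x_e-1}$ must be $a$, because $e$ is good.
  Hence $C(a)$ contains all positions of $e$ that fall to $a$, and $p_e\in N(C(a))$.
  The same holds for $a'$.
  So the two hubs pay for $p_e$, and $p_e$ pays for vertices of $Q$, exactly as in the canonical ordering.

  Now consider the other vertices of the track.
  Suppose first that, on each side of $p_e$, they appear in $\sigma$ in increasing order of $j$.
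  Then their sets $C(v_{e,j})$ are the canonical ones, and they pay $I_e(x_e)$.
  Otherwise, there are two vertices $v_{e,j}$ and $v_{e,j+1}$, both different from $p_e$, such that $v_{e,j+1}$ comes first.
  Then $v_{e,j+1}\in C(v_{e,j})$, so $v_{e,j}$ pays $\beta_{e,j}$ for $s_{e,j}$.
  By~\eqref{eq:inner} and~\eqref{eq:beta}, this is at least $I_e(x_e)$.
  In either case, the edges counted for $e$ cost at least $2\gamma + \ell_e(x_e)$.

  \medskip\noindent\emph{Edges between hubs and tests.}
  Suppose that a position of a test lies on a good arc and falls to the hub $a$ of the test.
  We have just seen that this position is in $C(a)$, so $a$ pays $\omega$ for the test.
  At most $\lambda m$ tests have a position on a bad arc.
  The total is thus at least $\omega(\hit(x) - \lambda m)$.

  \medskip\noindent\emph{Edges between the vertices $p_e$ of good arcs.}
  These vertices are pairwise nonadjacent in $G$.
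  If two good arcs $e,e'$ share a hub $a$, then $p_e,p_{e'}\in N(C(a))$, so they are adjacent in $G_\sigma$.
  Take the subgraph of $G_\sigma$ induced by these vertices, and add one universal vertex for each bad arc.
  The result is a chordal completion of $L$, so it has at least $\Phi$ edges.
  Hence the induced subgraph has at least $\Phi - tm$ edges.

  \medskip
  Adding up the four bounds and using~\eqref{eq:cost}, we get
  \[
    \opt(G)\ \ge\ \cost(x) + \sum_{e\text{ bad}}\big(\gamma - \ell_e(x_e) - \omega\lambda - t\big).
  \]
  Every summand is nonnegative by~\eqref{eq:gamma}.
\end{proof}

\begin{theorem}\label{thm:fill-in}
  Unless ETH fails, the minimum fill-in problem cannot be solved in $2^{o(\sqrt{k}\log k)} n^{O(1)}$ time.
\end{theorem}
\begin{proof}
  Let $\Gamma$ be a graph of maximum degree at most four on $N$ vertices, with $N$ large.
  We apply Lemma~\ref{lem:network}, and unless it rejects $\Gamma$, we construct $G$.
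  By~\eqref{eq:local} and~\eqref{eq:cost},
  \[
    \cost(x) = k_0 + \omega\Big(\hit(x) - K\sum_e x_e\Big),
    \qquad\text{where } k_0 = \Phi + \sum_e\big(2\gamma + c_e(D) + \omega KD\big).
  \]
  Let $k = k_0 + \omega\theta$.
  By Lemmas~\ref{lem:network}(iii) and~\ref{lem:canonical}, $\opt(G)\ge k$, with equality if and only if $\Gamma$ is 3-colorable.
  In particular, we may reject $\Gamma$ if $k < 0$.

  We next bound $k$.
  We have $t = O(N/\log N)$, $D^5\le N^{1/4}$, and $\omega = O(N^{2/3})$.
  A hub has at most $r\lambda$ tests, so $c_e(j)\le 2\omega D + 2r\lambda$.
  Hence both $\omega\lambda$ and $\ell_e(j)$ are $O(\omega D^5) = O(N^{11/12})$, and $\gamma = O(N/\log N)$.
  Since $\Phi\le t^2$ and $\hit(x)\le\lambda t$, every assignment $x$ satisfies
  \[
    k\le\cost(x)\le 3\gamma t = O(N^2/\log^2 N).
  \]
  Therefore $\sqrt{k}\log k = O(N)$.

  The total weight of $G$ is polynomial in $N$.
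  Proposition~\ref{prop:weights} thus gives an equivalent unweighted instance on $N^{O(1)}$ vertices.
  The construction takes polynomial time, except for the computation of $\Phi$, which takes $2^{O(N/\log N)}$ time.
  An algorithm with the stated running time would therefore decide in $2^{o(N)}$ time whether $\Gamma$ is 3-colorable.
  By Proposition~\ref{prop:eth}, ETH would fail.
\end{proof}

Theorem~\ref{thm:fill-in} also limits kernelization.
As the problem can be solved in $2^n n^{O(1)}$ time, it has no kernel with $o(\sqrt{k}\log k)$ vertices unless ETH fails, however large the new parameter is allowed to be.

\section{Trivially perfect completion}

From now on, all completions are trivially perfect.
We use the following characterizations.

\begin{theorem}[\cite{wolk,yan}]\label{thm:characterization}
  Each of the following conditions holds if and only if the graph $H$ is trivially perfect.
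  \begin{enumerate}[i)]
  \item There is a universal vertex in each connected induced subgraph of $H$.  \item There is a rooted forest on $V(H)$ such that two vertices are adjacent in $H$ exactly when they are \emph{comparable}, i.e., one is an ancestor of the other.
  \end{enumerate}
\end{theorem}

In particular, the class is closed under disjoint unions and under adding universal vertices.
The next lemma is the usual recursive description of minimum completions; compare~\cite{cao-ke,dfpv}.
For $\Omega\subseteq C\subseteq V(G)$, let $\mu(\Omega,C)$ be the number of nonedges of $G[C]$ with an end in $\Omega$.

\begin{lemma}\label{lem:recursion}
  Let $C$ be a connected set that is not a clique.
  There is a set $\Omega\subseteq C$ such that $G[C\setminus\Omega]$ has at least two components, each of these components $C'$ satisfies $N(C')\cap C = \Omega$, and
  \[
    \opt(G[C]) = \mu(\Omega,C) + \sum_{C'}\opt(G[C']).
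  \]
\end{lemma}
\begin{proof}
  Let $H$ be a minimum completion of $G[C]$.
  It is not complete, because a complete graph minus an edge is trivially perfect.
  Let $\Omega$ be the set of universal vertices of $H$.
  Then $H-\Omega$ is nonempty and has no universal vertex, so it is disconnected.
  Hence $G[C\setminus\Omega]$ is disconnected too.
  Deleting the edges of $H$ between different components of $G[C\setminus\Omega]$ leaves a completion, so there are no such edges.
  By minimality, each of these components induces a minimum completion in $H$.
  This proves the formula.

  Suppose that some $v\in\Omega$ has no neighbor in $G$ in a component $C'$.
  Delete from $H$ all edges between $v$ and $C'$.
  The vertices of $\Omega\setminus\{v\}$ remain universal.
  The rest of the graph is the disjoint union of two induced subgraphs of $H$.
  We thus have a cheaper completion, a contradiction.
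\end{proof}

Start with the components of $G$ and apply Lemma~\ref{lem:recursion} recursively, until only cliques remain.
We call the connected sets that occur in this process \emph{pieces}.
A connected set $C$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item every vertex of $N(C)$ has a neighbor outside $N[C]$; and
\item at most $k$ nonedges of $G[N[C]]$ have an end in $N(C)$.
\end{enumerate}

\begin{proposition}\label{prop:pieces}
  If $\opt(G)\le k$, then every piece is admissible.
\end{proposition}
\begin{proof}
  Let $C_0\supset C_1\supset\cdots\supset C_\ell = C$ be the pieces containing a piece $C$, and let $\Omega_i$ be the set removed from $C_i$.
  Every vertex of $N(C)$ lies in some $\Omega_i$ with $i < \ell$.
  It has a neighbor in a component of $G[C_i\setminus\Omega_i]$ other than $C_{i+1}$, and this neighbor is outside $N[C]$.
  This proves (a).
  The recursion describes a minimum completion of $G$ in which each vertex of $\Omega_i$ is adjacent to all other vertices of $C_i$.
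  This completion adds all the nonedges counted in (b).
\end{proof}

The key step is to list the admissible sets.
The last part of the proof adapts the procedure of Fomin and Villanger~\cite{fv-extremal} for listing connected sets with small neighborhoods.

\begin{lemma}\label{lem:list}
  Let $k\ge 1$.
  Given a vertex $z$ of $G$ and a completion of $G-z$ of cost at most $k$, we can compute in $2^{O(\sqrt{k})} n^{O(1)}$ time a family of connected sets that contains every admissible set.
\end{lemma}
\begin{proof}
  Take a rooted forest for the given completion, and put $z$ above all its roots.
  This gives a rooted tree $T$ in which the two ends of every edge of $G$ are comparable.
  Call a vertex \emph{heavy} if it is $z$ or is incident to more than $\sqrt{k}$ added edges, and \emph{light} otherwise.
  There are at most $2\sqrt{k}+1$ heavy vertices.

  Let $C$ be admissible, and let $S = N(C)$ and $R = V(G)\setminus N[C]$.
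  We call $C$, $S$, and $R$ the three \emph{parts}.
  No edge joins $C$ to $R$, and every vertex of $S$ has neighbors in both.
  We recover $C$ by a sequence of guesses with $2^{O(\sqrt{k})} n^{O(1)}$ possible outcomes.
  The algorithm tries all outcomes and keeps the connected sets they produce.

  Let $P$ be a root-to-leaf path of $T$ that always descends to a child whose subtree has the most vertices of $N[C]$.
  We guess $P$, for which there are at most $n$ choices.
  Let $m = |N[C]\setminus V(P)|$ and $s = |S\setminus V(P)|$.
  We claim that
  \begin{equation}\label{eq:sm}
    sm\le 4k.
  \end{equation}
  Let $v\in S\setminus V(P)$, let $B$ be the component of $T - V(P)$ containing $v$, and let $m' = |B\cap N[C]|$.
  The vertex $v$ is incomparable with the $m-m'$ vertices of $N[C]$ in the other components of $T - V(P)$.
  The root of $B$ has a sibling on $P$, whose subtree has at least $m'$ vertices of $N[C]$, and $v$ is incomparable with these as well.
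  So $v$ has at least $\max\{m-m',m'\}\ge m/2$ non-neighbors in $N[C]$.
  Summing over $v$ counts each nonedge in (b) at most twice, and~\eqref{eq:sm} follows.

  Next we determine the part of every vertex of $P$.
  We guess the parts of all heavy vertices, in at most $3^{2\sqrt{k}+1}$ ways.
  We also guess the topmost light vertex $u$ of $P$ that is not in $S$, together with its part, or that no such vertex exists.
  In the latter case all of $P$ is determined.
  Otherwise, the vertices of $P$ above $u$ are determined.
  Let $X$ be whichever of $C$ and $R$ does not contain $u$.
  No vertex of $X$ is adjacent to $u$.
  Hence every light vertex of $X$ that is comparable with $u$ is joined to $u$ by an added edge.
  We guess these vertices, in at most $2^{\sqrt{k}}$ ways.
  We now know all vertices of $X$ that are comparable with $u$.

  Let $v$ be a vertex of $P$ below $u$.
  We know whether $v\in X$.
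  If $v\notin X$, then $v\in S$ exactly when $v$ has a neighbor in $X$, and otherwise $v$ is in the part of $u$.
  We can check this condition, because every neighbor of $v$ is equal to or comparable with $u$.
  So all of $P$ is determined.

  Finally, we guess one vertex of $C$ and grow $C$ from it.
  In each step we examine the first unexamined vertex, in a fixed order, that has a neighbor among the vertices accepted so far.
  This vertex is in $C$ or in $S$, and we accept it if it is in $C$.
  For a vertex of $P$ we know the answer, and for any other vertex we guess it.
  Since $C$ is connected, the process examines exactly $N[C]$ and accepts exactly $C$.
  Counting the starting vertex if it is not on $P$, the guessed answers form a string of length $m$ with exactly $s$ rejections.
  We guess $m$ and $s$ subject to~\eqref{eq:sm}.
  There is one such string if $s=0$, and otherwise there are
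  \[
    \binom{m}{s}\le\Big(\frac{\mathrm{e}m}{s}\Big)^s\le\Big(\frac{2\sqrt{\mathrm{e}k}}{s}\Big)^{2s}\le \mathrm{e}^{4\sqrt{k/\mathrm{e}}}.
  \]
  The last step uses $(A/s)^s\le \mathrm{e}^{A/\mathrm{e}}$, which holds for all positive $A$ and $s$.
\end{proof}

\begin{theorem}\label{thm:tp-algorithm}
  The trivially perfect completion problem can be solved in $2^{O(\sqrt{k})} + n^{O(1)}$ time.
\end{theorem}
\begin{proof}
  We may assume $k\ge 1$.
  Suppose first that we have a completion of $G-z$ of cost at most $k$, and let $\mathcal{F}$ be the family from Lemma~\ref{lem:list}.
  We compute a value $\val(C)$ for each $C\in\mathcal{F}$, in increasing order of size.
  If $C$ is a clique, then $\val(C) = 0$.
  Otherwise, we consider every set $\Omega = N(C')\cap C$ with $C'\in\mathcal{F}$ and $C'\subsetneq C$.
  Such a set is nonempty, because $C$ is connected.
  If all components $C''$ of $G[C\setminus\Omega]$ are in $\mathcal{F}$, then $\Omega$ gives the candidate
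  \[
    \mu(\Omega,C) + \sum_{C''}\val(C'').
  \]
  We let $\val(C)$ be the smallest candidate, or $\infty$ if there is none.

  Every finite $\val(C)$ is the cost of a completion of $G[C]$, which we can construct.
  If $\opt(G)\le k$, then all pieces are in $\mathcal{F}$ by Proposition~\ref{prop:pieces}.
  By Lemma~\ref{lem:recursion} and induction, we then have $\val(C) = \opt(G[C])$ for every piece $C$.
  Summing over the components of $G$, we either find a completion of cost at most $k$ or learn that there is none.
  This takes $|\mathcal{F}|^2 n^{O(1)}$ time.

  To obtain the completion of $G-z$, we use iterative compression~\cite{rsv}.
  We insert the vertices one at a time and run the procedure above after each insertion, with the new vertex as $z$.
  If some induced subgraph has no completion of cost at most $k$, then neither does $G$.
  The total time is $2^{O(\sqrt{k})} n^{O(1)}$.
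  We get the stated bound by first applying the kernelization of Cao and Ke~\cite{cao-ke}, which returns in polynomial time an equivalent instance with $O(k^2)$ vertices and parameter at most $k$.
\end{proof}

It remains to show that this exponent is optimal.

\begin{theorem}\label{thm:tp-lower}
  Unless ETH fails, the trivially perfect completion problem can be solved neither in $2^{o(\sqrt{k})} n^{O(1)}$ time nor in $2^{o(n)}$ time.
\end{theorem}
\begin{proof}
  We are asked whether a graph $\Gamma$ on $N$ vertices has a vertex cover of size at most $s$, where $0\le s\le N$.
  We build a weighted graph $G$.
  It has four \emph{large} vertices $a,b,c,d$ of weight $W = 100N$.
  For each $v\in V(\Gamma)$ it has three \emph{small} vertices $a_v,b_v,d_v$, of weights $4,4,5$.
  Each of the sets
  \[
    \{a,c\}\cup\{a_v\mid v\in V(\Gamma)\},\qquad
    \{b,c\}\cup\{b_v\mid v\in V(\Gamma)\},\qquad
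    \{d\}\cup\{d_v\mid v\in V(\Gamma)\}
  \]
  is a clique.
  The remaining edges are $a_vd_v$ and $b_vd_v$ for every $v$, and $a_ub_v$ whenever $uv\in E(\Gamma)$.
  Let $M$ be the cost of adding all nonedges between small vertices; then $M\le (13N)^2/2$.
  Define
  \[
    \kappa(j) = W(15N+j) + M - 16(N-j)^2 - 40j(N-j).
  \]
  For $0\le j<N$ we have $\kappa(j+1)-\kappa(j)\ge W-40N>0$.
  We set $k = \kappa(s)$, and note that $k\le 1685N^2 < W^2$.

  Let $Z$ be a vertex cover of $\Gamma$.
  Form $H_Z$ from $G$ by making $a_v$ and $b_v$ universal for each $v\in Z$, and making $d_v$ universal for each $v\notin Z$.
  Without these vertices, $H_Z$ has two components.
  One is a clique containing $d$.
  In the other, $c$ is universal, and removing it leaves two cliques with no edge between them, because $Z$ is a vertex cover.
  So $H_Z$ is a completion.
  Its added edges at large vertices cost $16W$ for each $v\in Z$ and $15W$ for each $v\notin Z$.
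  Its nonedges between small vertices are $a_ub_v$ with $u,v\notin Z$, and $a_ud_v$ and $b_ud_v$ with $u\notin Z$ and $v\in Z$.
  Hence its cost is $\kappa(|Z|)$, which is at most $k$ if $|Z|\le s$.

  Conversely, let $H$ be a completion of cost at most $k$.
  As $k<W^2$, it adds no edge between large vertices.
  We first observe that a vertex $y$ adjacent to both $c$ and $d$ is universal in $H$.
  Indeed, any other vertex $y'\notin\{c,d\}$ is adjacent to $c$ or $d$.
  If it were not adjacent to $y$, then $\{y',c,y,d\}$ would induce a path or a cycle.
  Neither of the paths $c\,a_v\,d_v\,d$ and $c\,b_v\,d_v\,d$ is induced in $H$.
  Therefore, for every $v$, either $d_v$ is universal in $H$, or both $a_v$ and $b_v$ are.

  Let $Z$ be the set of all $v$ such that $H$ adds an edge from $a_v$ or $b_v$ to a large vertex.
  For $uv\in E(\Gamma)$, the path $a\,a_u\,b_v\,b$ is not induced in $H$, so $Z$ is a vertex cover.
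  We compare $H$ with $H_Z$.
  If $v\notin Z$, then $d_v$ is universal in $H$, as it is in $H_Z$.
  Call $v\in Z$ \emph{irregular} if $a_v$ and $b_v$ are not both universal in $H$.
  Every edge of $H_Z$ that is missing from $H$ has an end $a_v$ or $b_v$ with $v$ irregular.

  For an irregular $v$, the vertex $d_v$ is universal in $H$.
  The edges that $H$ adds between $\{a_v,b_v,d_v\}$ and the large vertices thus cost at least $15W+4W$, which is $3W$ more than in $H_Z$.
  On the edges from $a_v$ and $b_v$ to small vertices, $H$ saves at most $8\cdot 13N < 3W$.
  So $H$ costs at least $\kappa(|Z|)$, and hence $|Z|\le s$.

  By Proposition~\ref{prop:weights}, we obtain an equivalent unweighted instance with $413N$ vertices and $k = O(N^2)$.
  The theorem now follows from Proposition~\ref{prop:eth}.
\end{proof}

Our reductions do not cover interval completion or threshold completion.
The different answers for the two problems above suggest that the right exponent has to be determined class by class.

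\end{document}
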